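\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\tr}{tr}

\title{The least degree of an interval map with a given growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Thurston proved that every Perron number $\lambda$ is the growth rate of a postcritically finite interval map, and raised the problem of which numbers occur in bounded degree. We bound the least possible degree from above and below by two explicit functions of the Galois conjugates of $\lambda$. The upper bound does not involve the algebraic degree $n$ of $\lambda$. If $\lambda\ge2$ has a fixed spectral gap, the least degree equals $\sum(|z|-1)$, summed over the conjugates outside the unit disk, up to a factor $O(\log 2n)$ which cannot be improved. As an application of the method, every Salem number $\lambda$ is a growth rate in degree at most $\lambda+O(1)$.
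\end{abstract}

\maketitle

\section{Introduction}

The \emph{least degree} of a Perron number $\lambda$ is
\[\ell(\lambda):=\min\{\deg f \mid f \text{ is a postcritically finite interval map and } e^{h_{top}(f)}=\lambda\}.\]
Thurston \cite{Thurston} proved that $\ell(\lambda)$ is always finite, and proposed to investigate the growth rates that occur when the degree is bounded. His Master Teapot and its projection, the Thurston set, record the Galois conjugates of growth rates in degree $2$. They have been studied in \cite{Tiozzo,Thompson,BDLW}, and Lindsey and Wu \cite{LW} characterized the points of the teapot. These sets give necessary conditions on a growth rate, one conjugate at a time. In this paper we give a \emph{sufficient} condition for $\lambda$ to be a growth rate in degree at most $d$, stated in terms of the positions of its conjugates alone, and we show that it is close to necessary.

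We begin with the dynamical terms.

\begin{definition}
An \emph{interval map} is a continuous, piecewise strictly monotone self-map $f$ of a compact interval. Its \emph{laps} are its maximal intervals of monotonicity, its \emph{degree} is the number of laps, and its \emph{growth rate} is $e^{h_{top}(f)}$. It is \emph{postcritically finite} if its turning points and the two endpoints have finite orbits.
\end{definition}

A \emph{Perron number} is a real algebraic integer $\lambda>1$ that exceeds the moduli of its other Galois conjugates. We count $\lambda$ among its own conjugates.

\begin{definition}
Let $\lambda$ be a Perron number and let $\Sigma$ be the set of its conjugates of modulus greater than $1$.
\begin{enumerate}
\item The \emph{excess} and the \emph{Mahler measure} of $\lambda$ are
\[E(\lambda):=\sum_{z\in\Sigma}(|z|-1),\qquad M(\lambda):=\prod_{z\in\Sigma}|z|.\]
\item The \emph{Stolz index} $Q(\lambda)$ is the least positive integer $Q$ such that every conjugate $z\neq\lambda$ satisfies
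\[|z-\zeta\lambda|\le Q\,(\lambda-|z|)\]
for some root of unity $\zeta$ of order at most $Q$.
\end{enumerate}
\end{definition}

Note that $\log M\le E\le M-1$. A bound on $Q$ says that conjugates can approach the circle $|z|=\lambda$ only nontangentially, and only at finitely many rational angles. In particular, if $\lambda$ has spectral gap $\gamma$, meaning that its other conjugates have modulus at most $(1-\gamma)\lambda$, then $Q\le\lceil 2/\gamma\rceil$.

These two quantities govern the least degree:

\begin{mainthm}\label{t:main}
There are absolute constants $c,C>0$ such that every Perron number $\lambda\ge2$, of any algebraic degree $n$, satisfies
\[c\,\max\left\{\frac{E(\lambda)}{\log 2n},\ Q(\lambda)^{1/5}\right\}\ \le\ \ell(\lambda)\ \le\ C\,Q(\lambda)^4\,E(\lambda).\]
\end{mainthm}

For Thurston's problem of bounded degree, we obtain:

\begin{mainthm}\label{t:bounded}
Let $\mathcal P$ be a set of Perron numbers in $[2,\infty)$.
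\begin{enumerate}
\item If $M$ and $Q$ are bounded on $\mathcal P$, then so is $\ell$.
\item If $\ell$ is bounded on $\mathcal P$, then $Q$ is bounded, and $M$ is bounded by a polynomial in the algebraic degree.
\item Suppose that for some $\delta>0$ the number of conjugates in the annulus $1<|z|<1+\delta$ is bounded on $\mathcal P$. Then $\ell$ is bounded on $\mathcal P$ if and only if $M$ and $Q$ are.
\end{enumerate}
\end{mainthm}

Thurston showed that $\ell(\lambda)=\lceil\lambda\rceil$ for Pisot numbers. He explained why his argument fails for Salem numbers, and his experiments indicate that tent maps with Salem slope are often not postcritically finite \cite[\S2]{Thurston}. A bounded number of extra laps removes the difficulty:

\begin{mainthm}\label{t:salem}
There is an absolute constant $C$ such that $\lambda\le\ell(\lambda)\le\lambda+C$ for every Salem number $\lambda$.
\end{mainthm}

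\begin{remark}
The dependence on $E$ is optimal on both sides of Theorem \ref{t:main}, even when $Q$ is bounded (Proposition \ref{p:sharp}). The exponents of $Q$ are unlikely to be optimal. Our constants are large, and we do not decide which numbers occur in a particular small degree such as $2$.
\end{remark}

\begin{remark}
The lower bound in terms of $E$ holds for all $\lambda>1$. For $\lambda<2$ one gets an upper bound from $\ell(\lambda)\le\ell(\lambda^{2^k})+2$ (Lemma \ref{l:power}).
\end{remark}

\begin{remark}
The closest quantitative results we know are those of Yazdi \cite{Y1,Y2}. They bound the size of the nonnegative integer matrices that Lind's theorem \cite{Lind} provides. That size is at least $n$, as is the number of intervals in a Markov partition, so a bound on $\ell$ that is independent of $n$ cannot come from counting these intervals. The role of $Q$ is analogous to the restriction on eigenvalues of stochastic matrices found by Dmitriev and Dynkin \cite{DD}, and to the lower bound in \cite{Y1}.
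\end{remark}

\begin{remark}
The idea of the upper bound is as follows. One turning point can carry a whole power series in its itinerary. This lets us build, for each conjugate or small group of conjugates, a piece of interval map with few laps which has those conjugates as eigenvalues. We connect the pieces in a feedback loop. A small change in one piece then has a large effect at its own conjugates and almost none at the others, so the equation that closes the loop can be solved approximately at all conjugates at once. Another $O(1+\log M)$ laps make the solution exact.
\end{remark}

The remaining sections are arranged in the following way.

\S\ref{s:prelim}: \textbf{Preliminaries} fixes notation and compares $\ell(\lambda)$ with $\ell(\lambda^L)$.

\S\ref{s:lower}: \textbf{Lower bounds} proves the first inequality of Theorem \ref{t:main}.

\S\ref{s:round}: \textbf{Rounding power series} constructs integer series of small height with prescribed values.

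\S\ref{s:diagrams}: \textbf{Diagrams} turns matrices of power series into interval maps.

\S\ref{s:blocks}: \textbf{Resonant blocks} constructs the pieces of the map and shows how to tune them.

\S\ref{s:upper}: \textbf{The upper bound} assembles the pieces and finishes the proofs of Theorems \ref{t:main} and \ref{t:bounded}.

\S\ref{s:salem}: \textbf{Salem numbers and sharpness} proves Theorem \ref{t:salem} and gives extremal examples.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
The letters $c,C$ denote positive absolute constants, and all implied constants are absolute. If $y\in\QQ(\lambda)$ and $z$ is a conjugate of $\lambda$, then $y^{(z)}$ is the image of $y$ under $\lambda\mapsto z$.

A \emph{series} is a power series $a=\sum_{k\ge0}a_kt^k$ with bounded real coefficients. Its \emph{height} is $\|a\|:=\sup|a_k|$, and its \emph{value} at a point $z$ with $|z|>1$ is
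\[a[z]:=a(1/z).\]
We call $a$ integer, or eventually periodic, if its sequence of coefficients is.

A \emph{symmetric set} is a finite subset $S$ of $\{|z|>1\}$ that is invariant under complex conjugation. We put $M_S:=\prod_{z\in S}|z|$ and write $\R^S$ for the space of $(\xi_z)\in\mathbb C^S$ with $\xi_{\bar z}=\overline{\xi_z}$. By Lagrange interpolation, for each $k$ every $\xi\in\R^S$ is the vector of values of a real polynomial which is divisible by $t^k$ and depends linearly on $\xi$.

\subsection{Growth rates}
By \cite{MS}, the growth rate of $f$ equals $\lim(\deg f^k)^{1/k}\le\deg f$, and a map with slopes $\pm\lambda$, $\lambda>1$, has growth rate $\lambda$.

Let $f$ be postcritically finite with growth rate $\lambda>1$. Call the points in the orbits of the turning points and endpoints \emph{marked}, and call a nondegenerate closed interval marked if its endpoints are. The minimal marked intervals form a Markov partition, whose transition matrix has spectral radius $\lambda$ \cite{ALM}. Each conjugate $z$ of $\lambda$ is therefore an eigenvalue. An eigenvector extends to a nonzero additive function $v$ on marked intervals such that
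\begin{equation}\label{e:eigen}
v(f(J))=z\,v(J)\quad\text{for every marked interval $J$ contained in a lap.}
\end{equation}

\subsection{Renormalization}
The next lemma is the usual tuning construction.

\begin{lemma}\label{l:power}
If $\lambda\ge2$, or if $L$ is a power of $2$, then $\ell(\lambda)\le\ell(\lambda^L)+2$.
\end{lemma}

\begin{proof}
Assume $L\ge2$, and let $g:[0,1]\to[0,1]$ realize $\ell(\lambda^L)$. Extend $g$ affinely to $[-1,0]$ and $[1,2]$ with $g(-1)=g(2)=-1$. This adds at most two laps, and preserves postcritical finiteness and the growth rate.

Take a real quadratic polynomial whose critical point has exact period $L$, restricted to its largest invariant compact interval. Its growth rate $\mu$ is at most $2$, and if $L$ is a power of $2$ we can take $\mu=1$. Replace the points of the critical cycle by intervals $J_0,\dots,J_{L-1}$, with $J_0$ at the critical point and $J_L=J_0$. Map the complementary intervals monotonically, following the quadratic map. For $i\ne0$, map $J_i$ affinely onto $J_{i+1}$ with the orientation required by continuity. Continuity also requires both ends of $J_0$ to go to one specified end of $J_1$. So we can define the map on $J_0$ to make the return map to $J_0$ affinely conjugate to the extended $g$.

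The result is postcritically finite and has as many laps as the extended $g$. Its transition matrix is block triangular, with spectral radius $\max(\lambda,\mu)=\lambda$.
\end{proof}

\section{Lower bounds}\label{s:lower}

In this section $f$ is a postcritically finite map of degree $d$, whose growth rate is a Perron number $\lambda$ of algebraic degree $n$. We first estimate a version of the kneading determinant of Milnor and Thurston \cite{MT}.

\begin{proposition}\label{p:excess}
For $0<r<1$,
\begin{equation}\label{e:jensen}
\sum_{z\in\Sigma}\log^+(r|z|)\le(d-1)\log\frac{1+r}{1-r}.
\end{equation}
Consequently $M(\lambda)\le e(2n+1)^{d-1}$ and $E(\lambda)\le Cd\log 2n$.
\end{proposition}

\begin{proof}
Fix $z\in\Sigma$ and $v$ as in \eqref{e:eigen}. Choose a function $\phi$ on the marked points with $v([x,x'])=\phi(x')-\phi(x)$. Number the laps $0,\dots,d-1$, and let $\epsilon_j=\pm1$ be their orientations. There are constants $\beta_j$ such that
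\[\epsilon_j\phi(f(x))=z\phi(x)+\beta_j\quad\text{on lap }j.\]
As $z\ne\pm1$, we can add a constant to $\phi$ to make $\beta_0=0$. Iterating gives
\[\phi(x)=\sum_{k\ge0}\pm z^{-k-1}\beta_{j(k)},\]
where $j(k)$ is a lap containing $f^k(x)$ and the signs do not depend on $z$.

Let $c_i$ be the turning point between laps $i-1$ and $i$, and put $y_i=\epsilon_i\phi(f(c_i))$. Then $\beta_i-\beta_{i-1}=2y_i$, and $y\ne0$ because $\phi\neq0$. Taking $x=f(c_i)$ above gives $y=N(1/z)y$, where $N(t)=2\sum_{k\ge0}t^{k+1}S_k$ and every row of every $S_k$ has the form $\pm(1,\dots,1,0,\dots,0)$, possibly zero.

A square matrix with rows of this form has determinant $0$ or $\pm1$, and deleting columns preserves the form. By multilinearity, each principal minor of $N(t)$ of size $s$ has modulus at most $(2|t|/(1-|t|))^s$. Summing over principal minors,
\[|\det(I-N(t))|\le\left(\frac{1+|t|}{1-|t|}\right)^{d-1}.\]
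This determinant equals $1$ at $0$ and vanishes at $1/z$ for all $z\in\Sigma$. Jensen's formula gives \eqref{e:jensen}, and $r=n/(n+1)$ gives the bound on $M$.

Taking $r=2/s$ shows that at most $7d/s$ conjugates have modulus greater than $s$, for $s\ge4$. Since $\lambda\le d$,
\[E(\lambda)\le3\log M(\lambda)+\int_0^d\min(n,7d/s)\,ds\le Cd\log2n.\qedhere\]
\end{proof}

To bound $Q$ we use a random walk on a version of Hofbauer's Markov extension \cite{Hofbauer}.

\begin{lemma}\label{l:angle}
Let $z$ be a conjugate of $\lambda$ with $|z|\ge7/2$. There is a positive integer $q\le Cd\log d$ such that $\theta=\arg z$ is within $C(d\log d)^2\log(\lambda/|z|)$ of a multiple of $2\pi/q$.
\end{lemma}

\begin{proof}
Take $v$ as in \eqref{e:eigen}. A \emph{state} is a marked interval $J$, contained in a lap, with $v(J)\ne0$. Its \emph{successors} $J'$ are the states obtained by intersecting $f(J)$ with a lap. Thus $zv(J)=\sum v(J')$, and
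\[s(J):=\sum|v(J')|\big/|v(J)|\ \ge\ |z|.\]
Move from $J$ to $J'$ with probability $|v(J')|/(s(J)|v(J)|)$. Fix a stationary distribution of this finite Markov chain, and let $J,J'$ now denote two consecutive states. By stationarity, the entropy of the chain is $h=\mathbb E\log s(J)\ge\log(7/2)$.

Distinct paths of length $k$ from a given state determine distinct laps of $f^{k+1}$, so $h\le\log\lambda$. Also, at most two successors of a state fail to be whole laps. Hence $h\le\log3+\alpha\log d$, where $\alpha$ is the probability that $J'$ is a whole lap. It follows that some single state has probability $\mu\ge c/(d\log d)$.

Let $\Theta=\arg v(J)$ and $\kappa_q=\mathbb Ee^{iq\Theta}$. The law of $\Theta$ has an atom of mass at least $\mu$. Integrate the Fej\'er kernel of order $k=\lceil2/\mu\rceil$ centered at this atom. We get $\sum_{|q|<k}(1-|q|/k)|\kappa_q|\ge k\mu$, so $|\kappa_q|\ge\mu/2$ for some $1\le q<k$.

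Define $\xi\in(-\pi,\pi]$ by $\arg v(J')\equiv\Theta+\theta+\xi$. Then $\mathbb E(e^{i\xi}\mid J)=|z|/s(J)$. Therefore $\mathbb E(\sin\xi\mid J)=0$ and
\[\mathbb E(1-\cos\xi)\le\mathbb E\log(s(J)/|z|)\le\log(\lambda/|z|).\]
Now $e^{iq\xi}=1+iq\sin\xi+O(q^2(1-\cos\xi))$, and stationarity gives $\kappa_q=e^{iq\theta}\,\mathbb E(e^{iq\Theta}e^{iq\xi})$. Thus
\[|\kappa_q|\,|1-e^{iq\theta}|\le Cq^2\log(\lambda/|z|).\]
So $\theta$ is within $Cq\mu^{-1}\log(\lambda/|z|)$ of a multiple of $2\pi/q$.
\end{proof}

\begin{proposition}\label{p:stolz}
If $\lambda\ge2$, then $Q(\lambda)\le Cd^5$.
\end{proposition}

\begin{proof}
If $|z|\le0.95\lambda$, then $|z-\lambda|\le39(\lambda-|z|)$. Otherwise $|z|^2\ge7/2$, and we apply Lemma \ref{l:angle} to $f^2$ and $z^2$. Since $|z|\log(\lambda/|z|)\le\lambda-|z|$, we obtain a root of unity $\zeta$ of order $O(d^2\log d)$ with $|z-\zeta\lambda|\le Cd^4(\log d)^2(\lambda-|z|)$.
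\end{proof}

\section{Rounding power series}\label{s:round}

This section shows how to round a real series to an integer series without changing its values on a symmetric set $S$. The error will be $O(M_S)$, however many points $S$ has.

We start with a covering lemma. Its proof adapts the method of Guo, Fang and Lu \cite{GFL} for the Koml\'os conjecture, with a quadratic energy as in Akbas and Sra \cite{AS}, and we claim no novelty for it.

For a nonempty bounded open convex set $K$ in a Euclidean space and a positive definite operator $A$, put
\[\Lambda_A(K):=\inf_{\phi\in H^1_0(K)\setminus\{0\}}\int\langle A\nabla\phi,\nabla\phi\rangle\Big/\int\phi^2.\]
We use two classical facts, each of which reduces to $A=I$ by a linear change of variables. First, for $0\le s\le1$,
\[\Lambda_A((1-s)K_0+sK_1)\le(1-s)\Lambda_A(K_0)+s\Lambda_A(K_1)\]
\cite{BL}. Second, Steiner symmetrization along an eigenvector of $A$ does not increase $\Lambda_A$ \cite[\S2.2]{Henrot}.

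\begin{lemma}\label{l:cover}
Let $v_1,\dots,v_N\in\R^m$, $m>N$, be linearly independent, with each $v_k$ at distance at most $1$ from the span of its predecessors. For every $x$ in their span, $x+\sum\Z v_k$ meets the cube $(-5,5)^m$.
\end{lemma}

\begin{proof}
Call $K$ \emph{wide} if $K=-K$ and $\Lambda_A(K)\le(\tr A)/10$ for all $A$. The test function $\prod\cos(\pi x_i/10)$ shows that the cube is wide.

Let $K$ be wide, of dimension at least $2$, and let $u$ be a unit vector. For $h\ge0$, let $K_h$ be the set of $y\in u^\perp$ such that $K\cap(y+\R u)$ is longer than $2h$. It is open, convex and centrally symmetric, and it is nonempty exactly when $h$ is less than some $h_0$. We claim that $K_{1/2}$ is wide.

Fix $A'$ on $u^\perp$, and extend it to $A$ by $Au=su$. The one-dimensional Poincar\'e inequality gives $\Lambda_A(K)\ge s\pi^2/(2h_0)^2$, and letting $s\to\infty$ shows $h_0>1/2$. By the first fact, the nondecreasing function $\mu(h)=\Lambda_{A'}(K_h)$ is convex. So $\mu(h)\ge\mu(1/2)+\sigma(h-1/2)$ for some $\sigma\ge0$. On the real line,
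\[\int\psi'^2+|h|\psi^2\ \ge\ \frac35\int\psi^2.\]
Indeed, $\int(\psi'+W\psi)^2\ge0$ gives $\int\psi'^2\ge\int(W'-W^2)\psi^2$, and we take $W=\frac35\max(-1,\min(h,1))$. The Steiner symmetral of $K$ has slice $K_{|h|}$ at height $h$. So for $s>\sigma$ the second fact gives
\[\frac{\tr A'+s}{10}\ \ge\ \Lambda_A(K)\ \ge\ \mu(1/2)-\frac\sigma2+\frac{3\sigma}5.\]
Letting $s$ decrease to $\sigma$ proves the claim.

We now prove the lemma for all wide $K$, by induction on $N$. For $N=0$ we have $0\in K$. Otherwise, project along $u=v_1/|v_1|$. By induction the projected coset meets $K_{1/2}$. Over such a point $K$ has a chord longer than $1\ge|v_1|$, and this chord meets the coset.
\end{proof}

\begin{proposition}\label{p:round}
Let $b$ be a series with $b_0=1$ and $\sum b_k^2\le B^2$. For every series $y$ there is a series $g$ such that $y+bg$ is integer, $\|g\|\le8$ and $\|bg\|\le8B$.
\end{proposition}

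\begin{proof}
Work modulo $t^N$, and embed $\R[t]/(t^N)$ in $\R^{2N}$ by $g\mapsto(g,bg/B)/\sqrt2$. The $g$ for which $y+bg$ is integer form a coset of the lattice with basis $t^{N-1}/b,\dots,t/b,1/b$. Modulo the span of its predecessors, $t^k/b$ equals $t^k$, whose image has length at most $1$. Lemma \ref{l:cover} gives the assertion modulo $t^N$, since $5\sqrt2<8$. Now take a coefficientwise limit along a subsequence of $N\to\infty$.
\end{proof}

For a symmetric set $S$, the real series
\[b_S(t):=\prod_{z\in S}\frac{1-zt}{1-t/\bar z}\]
has modulus $M_S$ on the unit circle, and $b_S[z]=0$ for $z\in S$. Taking $b=b_S$ gives:

\begin{corollary}\label{c:round}
For every series $y$ divisible by $t^k$ there is an integer series $a$, divisible by $t^k$, with the same values on $S$ and with $\|a-y\|\le8M_S$ and $|a_k-y_k|\le8$.\qed
\end{corollary}

We refer to this as \emph{rounding $y$ at $S$}.

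\begin{lemma}\label{l:tails}
Let $S$ and $S'$ be disjoint symmetric sets.
\begin{enumerate}
\item Given $k$, every sufficiently small $\xi\in\R^S$ is the vector of values of an integer series divisible by $t^k$ and of height at most $8M_S+1$.
\item Some integer series of height at most $40M_S+1$ has value zero at every point of $S$ and at no point of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), interpolate and round. For (2), put $H=8M_S$, and let $\mathcal K$ be the compact set of series of height at most $H$ with value zero on $S$. For $z'\in S'$, let $y\in\mathcal K$ maximize $|y[z']|$. The maximum is positive, because $b_S\in\mathcal K$. Rounding $2y$ gives an integer series $p_{z'}\in2y+\mathcal K$. It has height at most $3H$, is zero on $S$, and is nonzero at $z'$.

We treat the points of $S'$ in turn, starting from $p=0$. Suppose that $p$ is zero on $S$, nonzero at the points treated so far, has height at most $5H+1$, and has all but finitely many coefficients in $[-H,H]$. For large $k$, the series $p+t^kp_{z'}$ is nonzero at these points and at $z'$, and its coefficients from index $k$ on lie in $[-4H,4H]$. Consider its tail from a much larger index $k'$. By truncating far out and interpolating the error, we can replace this tail by a real polynomial divisible by $t^{k'}$, of height at most $4H+1$, with the same values on $S$. Round this polynomial. The bounds on the coefficients are restored, and for large $k'$ the nonzero values stay nonzero.
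\end{proof}

The last step of the following proof is the finiteness argument familiar from Pisot numbers \cite{Schmidt,Thurston}.

\begin{proposition}\label{p:exact}
Let $\lambda$ be a Perron number and $y\in\QQ(\lambda)$. Let $w$ be a series with eventually constant coefficients such that $w[z]=y^{(z)}$ for all $z\in\Sigma$. Then there is an eventually periodic integer series $a$ with
\[a[\lambda]=y,\qquad\|a-w\|\le16M(\lambda),\qquad|a_0-w_0|\le8.\]
\end{proposition}

\begin{proof}
Put $b=b_\Sigma\prod_\alpha(1-\alpha t)/(1-s\alpha t)$, where $\alpha$ runs over the conjugates of modulus $1$. Each new factor has modulus at most $2/(1+s)$ on the unit circle. Choose $s<1$ so that $|b|\le2M(\lambda)$ there, and let $a=w+bg$ be given by Proposition \ref{p:round}. Consider
\[x_k:=\lambda^ky-\sum_{j\le k}a_j\lambda^{k-j},\qquad\text{so that}\quad x_{k+1}=\lambda x_k-a_{k+1}.\]

We claim that $x_k^{(z)}$ is bounded for every conjugate $z$. If $|z|>1$, it equals $\sum_{j>k}a_jz^{k-j}$. If $|z|<1$, the claim follows from the recursion. If $|z|=1$, we need $a/(1-zt)$ to have bounded coefficients. This holds for $w/(1-zt)$ because $z\ne1$, and for $bg/(1-zt)$ because $b/(1-zt)$ has absolutely summable coefficients.

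The $x_k$ have a common denominator, so they take finitely many values. Choose $k<l$ with $x_k=x_l$, beyond the index from which $w$ has constant coefficients. Change $a$ by repeating $a_{k+1},\dots,a_l$ forever. The new sequence $(x_j)$ is still bounded, so $a[\lambda]=y$.
\end{proof}

\section{Diagrams}\label{s:diagrams}

Our aim here is to describe interval maps by matrices of series. The construction combines Thurston's extended incidence matrices \cite[\S3]{Thurston} with digit expansions in the manner of Parry \cite{Parry}. Polynomial matrices play a similar role for shifts of finite type \cite{BoyleLind}.

\begin{definition}
Consider the path graph with vertices $1,\dots,m+1$, in which edge $j$ joins vertex $j$ to vertex $j+1$. A \emph{diagram} with $m$ edges consists of:
\begin{enumerate}
\item a permutation $\pi$ of $\{1,\dots,m\}$, extended by $\pi(m+1)=m+1$, and positive integers $D_j$ with $D_{\pi(j)}=D_j$;
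\item for each edge $i$, a walk $W_i$ from vertex $\pi(i)$ to vertex $\pi(i+1)$, which begins with an \emph{opening} of $D_i+1$ round trips across edge $\pi(i)$;
\item series $a_{ij}=\sum_ka_{ijk}t^k$ with nonnegative integer coefficients, called \emph{entries}. The constant term $a_{ij0}$ is the number of times $W_i$ crosses edge $j$. The other coefficients are multiples of $4$, and they vanish unless $W_i$ visits vertex $j$ at or after the end of its opening.
\end{enumerate}
The \emph{matrix} $A(t)$ of the diagram is given by
\[(A(t)u)_i:=\sum_{j,k}a_{ijk}\,t^k\,u_{\pi^k(j)},\]
and we write $A[z]=A(1/z)$. The \emph{cost} of the diagram is
\[\sum_i\#\{\text{maximal monotone runs of }W_i\}+2\sum_{i,j}\left\lceil\frac{\|a_{ij}-a_{ij0}\|}{4D_j}\right\rceil.\]
\end{definition}

Unless we say otherwise, $\pi(j)=j$ and $D_j=1$.

\begin{proposition}\label{p:realize}
Let $\lambda>1$. If the entries of a diagram are eventually periodic and $A[\lambda]u=\lambda u$ for a positive vector $u$, then $\lambda$ is the growth rate of a postcritically finite map whose degree is at most the cost.
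\end{proposition}

\begin{proof}
Realize edge $j$ as an interval $I_j=[x_j,x_{j+1}]$ of length $u_j$. For $p=\sum_{k\ge1}p_kt^k$ with $p_k\in\{0,\dots,D_j\}$, set
\[c_j(p):=x_j+2\sum_{k\ge1}p_k\lambda^{-k}u_{\pi^k(j)}.\]
If $p'=\sum_{k\ge1}p_{k+1}t^k$ is the shifted series, then
\begin{equation}\label{e:cut}
\lambda\,(c_j(p)-x_j)=2p_1u_{\pi(j)}+\big(c_{\pi(j)}(p')-x_{\pi(j)}\big).
\end{equation}
The opening forces $\lambda u_j\ge2(D_j+1)u_{\pi(j)}$. So \eqref{e:cut} gives $c_j(p)\in I_j$, by induction for polynomials $p$ and then by passing to the limit.

Write $(a_{ij}-a_{ij0})/4$ as a sum of $\lceil\|a_{ij}-a_{ij0}\|/(4D_j)\rceil$ such series $p$, all eventually periodic. For each one, insert a detour from $x_j$ to $c_j(p)$ and back into $W_i$, after the opening. Each detour adds at most two monotone runs, and the resulting path has length $(A[\lambda]u)_i=\lambda u_i$. Let $f|I_i$ traverse this path at speed $\lambda$.

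The map $f$ is continuous, since $f(x_i)=x_{\pi(i)}$ from both sides. It has slopes $\pm\lambda$, and its degree is at most the cost. Each turning point maps to a vertex or to one of the points $c_j(p)$. By \eqref{e:cut} and the form of the opening, $f(c_j(p))=c_{\pi(j)}(p')$. As $p$ is eventually periodic, all of these orbits are finite.
\end{proof}

\section{Resonant blocks}\label{s:blocks}

Throughout this section $\lambda$ is a Perron number larger than a suitable absolute constant. We define the pieces of our map, show that they can be tuned, and then construct them.

\begin{definition}
A \emph{block} is a diagram in which $\pi(1)=1$, the walk $W_1$ visits the last vertex after its opening, and $A[\lambda]$ is irreducible. It is \emph{subcritical} if $A[\lambda]$ has spectral radius less than $\lambda$. Its \emph{gain} is
\[F(z):=1+2\,\mathbf 1^{T}(z-A[z])^{-1}e_1,\]
where $\mathbf1=(1,\dots,1)^T$ and $e_1=(1,0,\dots,0)^T$.

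Let $S\subset\Sigma$ be symmetric. The block \emph{resonates at $S$} if $z$ is an eigenvalue of $A[z]$ for every $z\in S$, and its entries are eventually periodic apart from a nonempty set of \emph{flexible} ones. A flexible entry $a_{ij}$ must have $\pi(j)=j$, and all but finitely many of its coefficients must be at least $300M_S$.
\end{definition}

\subsection{Tuning}

\begin{lemma}\label{l:tune}
Suppose that a block resonates at $S$, and that either it is subcritical, or it has one edge and $S=\{\lambda\}$. Then there is $\gamma\in\R^{\Sigma\setminus S}$, with no zero coordinate, which has the following property.

Let $\xi^N\in\R^S$ satisfy $|\xi^N_z|\to\infty$ for each $z\in S$, and $\xi^N_\lambda>0$ if $\lambda\in S$. Then for large $N$ there are subcritical blocks with eventually periodic entries and at most twice the original cost, whose gains satisfy
\[F_N(z)/\xi^N_z\to1\quad(z\in S),\qquad F_N(z)\to\gamma_z\quad(z\in\Sigma\setminus S).\]
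\end{lemma}

\begin{proof}
A flexible entry $a_{ij}$ is itself the $(i,j)$ entry of $A(t)$, since $\pi(j)=j$. Replace the flexible entries by variables $x=(x_e)$. Then $F=\Psi/\Delta$, where $\Delta=\det(z-A[z])$. Both $\Psi$ and $\Delta$ are polynomials in $x$, affine in each variable, whose coefficients lie in $\QQ(z)$ and have no poles in $1<|z|<\infty$. The polynomial $R_e:=\Delta\,\partial_e\Psi-\Psi\,\partial_e\Delta$ does not involve $x_e$.

Take $z=\lambda$, and take $x$ slightly smaller than the actual values of the flexible entries. Then $\Delta>0$ and $(\lambda-A[\lambda])^{-1}$ is a positive matrix. So $\Psi$ and $R_e=\Delta^2\partial_eF$ are positive. By Galois conjugation, $\Delta$, $\Psi$ and all $R_e$ are nonzero polynomials in $x$ at \emph{every} $z\in\Sigma$.

We change the flexible entries three times, always by $4$ times a series from Lemma \ref{l:tails} that is divisible by a high power of $t$. Such changes have arbitrarily small values on $\Sigma$, so they preserve subcriticality.

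\emph{Step 1: a true pole at each $z\in S$.} Let $x^0$ be the vector of values at $z$ of the flexible entries, so that $\Delta(x^0)=0$. Expand $\Delta$ in $x-x^0$, and choose a monomial that occurs with a minimal set $J$ of variables. When only the variables in $J$ move, $\Delta$ is a nonzero multiple of $\prod_{e\in J}(x_e-x^0_e)$. Fix $e=e(z)\in J$ and move the other variables of $J$ slightly. We reach a point where $\Delta=0$ and $\partial_e\Delta\ne0$. Near it, $\{\Delta=0\}$ is a graph over the variables other than $x_e$. So a further small move gives $\Delta=0$ and $R_e\ne0$.

At this point $F(z)$ is a nonconstant M\"obius function of $x_e$, with a pole at the present value. The moves can be taken real for real $z$, and conjugate at $z$ and $\bar z$. Lemma \ref{l:tails}(1) realizes them for all $z\in S$ at once.

\emph{Step 2: no zero or pole on $S'=\Sigma\setminus S$.} Take $p$ from Lemma \ref{l:tails}(2), and add $4t^{n_e}p$ to each flexible entry $e$. The values on $S$ do not change. For $z\in S'$, the numbers $z^{-n}p[z]$ are distinct. So the nonzero polynomial $\Delta\Psi$ vanishes for a proportion of the choices $n_e\in[L,2L]$ that tends to $0$ as $L\to\infty$. Fix a choice, with $L$ large, for which it vanishes at no $z\in S'$. Let $\gamma_z$ be the resulting gain.

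\emph{Step 3: the targets.} For $z\in S$, the equation $F(z)=\xi^N_z$ is solved by a change in $x_{e(z)}$ that tends to $0$ as $N\to\infty$. Realize these changes by Lemma \ref{l:tails}(1), keeping all other values on $S$ fixed and using powers of $t$ that tend to infinity. The gains on $S'$ then tend to $\gamma$.

Each coefficient has changed by at most $4(56M_S+3)\le300M_S$, and only at large indices. So the coefficients stay nonnegative and the cost at most doubles. Finally, for each $N$, truncate the flexible entries so far out that they remain nonzero and the gains on $\Sigma$ change by less than $1/N$. In the one-edge case the result is subcritical, because $F_N(\lambda)=1+2/(\lambda-a_{11}[\lambda])>1$.
\end{proof}

\subsection{The leading root and the small conjugates}

\begin{lemma}\label{l:principal}
There is a block with one edge and cost $O(\lambda)$ which resonates at $\{\lambda\}$.
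\end{lemma}

\begin{proof}
Put $K=400\lceil\lambda\rceil$ and $y=\lambda-K/(\lambda-1)+Kt/(1-t)$, so that $y[\lambda]=\lambda$. Rounding $(y-1)/4$ at $\{\lambda\}$ gives $a\in1+4\Z[[t]]$ with $a[\lambda]=\lambda$, $a_0=\lambda+O(1)$, and $|a_k-K|\le32\lambda$ for $k\ge1$. Take $a$ as the flexible entry, with a walk that crosses the edge $a_0$ times.
\end{proof}

\begin{lemma}\label{l:small}
If $S\subset\Sigma$ is symmetric and $\lambda\ge2000M_S$, there is a subcritical block of cost $O(M_S)$ which resonates at $S$.
\end{lemma}

\begin{proof}
The series $y=(1-b_S)/t$ has height at most $M_S$, and $y[z]=z$ on $S$. Rounding $(y-1)/4$ gives $h\in1+4\Z[[t]]$ with $h[z]=z$ on $S$ and $\|h\|\le33M_S$. Put $K=400\lceil M_S\rceil$. Take two edges, with
\[a_{12}=a_{21}=\frac K{1-t},\qquad a_{11}=a_{22}=\frac K{1-t}+h,\]
and let the diagonal entries be flexible. The constant terms are large, odd on the diagonal and even off it, so suitable walks exist. For $z\in S$, the vector $(1,-1)$ is an eigenvector of $A[z]$ with eigenvalue $z$. The row sums of $A[\lambda]$ are less than $2000M_S$.
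\end{proof}

\subsection{The large conjugates}
A conjugate may be extremely close to the circle $|z|=\lambda$. The block for it has a family of edges which are permuted by a rotation, apart from a very small leak.

\begin{lemma}\label{l:large}
There is an absolute constant $C_0$ with the following property. Let $z\ne\lambda$ be a conjugate and $q$ a positive integer. Suppose that $|z|\ge C_0q^3$, and that $|z-\zeta_0\lambda|\le q(\lambda-|z|)$ for a root of unity $\zeta_0$ of order at most $q$. Then there is a subcritical block of cost $O(q|z|)$ which resonates at $\{z,\bar z\}$.
\end{lemma}

\begin{proof}
Put $r=|z|$ and $\Gamma=\lambda-r>0$. Choose a multiple $m\in[300q,301q]$ of the order of $\zeta_0$, and let $\zeta=e^{2\pi i/m}$. Let $\zeta^p$ be the power of $\zeta$ nearest to $z/r$. Write $z'=z\zeta^{-p}=re^{i\theta}$ and $\delta=|z'-r|$. Then $\delta\le|z'-\lambda|\le q\Gamma$ and $\delta\le\pi r/m$. Hence
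\[\xi_0:=\min(10q^2\Gamma,\ r/8)\ \ge\ 10q\delta.\]

\emph{The leak.} By a truncated greedy expansion in base $r$, there is a polynomial $a$ with odd constant term $a_0\in[r/2,r]$ and other coefficients in $4\Z\cap[0,4r]$, such that
\[\xi:=r-a[r]\in[\xi_0,2\xi_0].\]
Let $\omega=z'-a[z']$, so that
\[\operatorname{Re}\omega=\xi-r(1-\cos\theta)+\sum_{k\ge1}a_kr^{-k}(1-\cos k\theta).\]
We have $\sum k^2a_kr^{-k}\le5$, as well as $1-\cos k\theta\le k^2(1-\cos\theta)$ and $|\sin k\theta|\le k|\sin\theta|$. It follows that $\xi-\delta\le\operatorname{Re}\omega\le\xi$ and $|\operatorname{Im}\omega|\le2\delta$. Therefore
\begin{equation}\label{e:omega}
0<|\omega|\le\xi+2\delta^2/\xi\le\min(\xi+\Gamma/5,\ 2\xi).
\end{equation}
Let $\nu\ge0$ be least with $|\omega|r^\nu\ge4$. Put $\eta=4\lfloor|\omega|r^\nu/4\rfloor$ and $\beta=\omega(z')^\nu/\eta$. Then $4\le\eta\le4r$ and $1\le|\beta|\le2$.

\emph{The edges.} From left to right, take edges
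\[Y_0,\ Y_1,\ I_0,\ G_0,\ I_1,\ G_1,\ \dots,\ I_{m-1},\ G_{m-1}.\]
The permutation fixes $Y_0$ and $Y_1$, and sends $I_j$ to $I_{j+p}$ and $G_j$ to $G_{j+p}$, with indices modulo $m$. Take $D=\lceil r/100\rceil$ on $Y_0,Y_1$ and $D=1$ elsewhere. We will arrange that $A[z]v=zv$, where
\[v(Y_0)=(z/r)^2,\qquad v(Y_1)=i(z/r)^2,\qquad v(I_j)=\zeta^j,\qquad v(G_j)=\beta\zeta^j.\]

Row $I_j$ has the entry $a$ in column $I_{j+p}$, the entry $\eta t^\nu$ in column $G_{j+p}$, and no others. Its walk crosses $I_{j+p}$ exactly $a_0$ times, and then, if $\nu=0$, crosses $G_{j+p}$ exactly $\eta$ times. This row of $A[z]v$ equals
\[\zeta^{j+p}\big(a[z']+\eta\beta(z')^{-\nu}\big)=\zeta^{j+p}z'=z\,v(I_j).\]

Now let $e$ be one of the edges $Y_k$ or $G_j$. Start with the walk that makes its opening and then goes to the first vertex, to the last vertex, and to its destination. Add $Kt^2/(1-t)$, where $K=400\lceil r^2\rceil$, to the entries in columns $Y_0$ and $Y_1$. Let $Z$ be $z\,v(e)$ minus row $e$ of $A[z]v$, as constructed so far. Then
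\[|Z|\le r|\beta|+O(m)\quad(e=G_j),\qquad|Z|\le1.02\,r+O(m)\quad(e=Y_k).\]
For a suitable $l$ we can write $Z=s\zeta^l+s'\zeta^{l+1}$, with $s,s'\ge0$ and
\[s+s'\le|Z|/\cos(\pi/m)\le(1+10/m^2)|Z|.\]
Insert $\lfloor s/2\rfloor$ round trips across $I_l$ and $\lfloor s'/2\rfloor$ across $I_{l+1}$. The remaining error $\epsilon_0+i\epsilon_1$ has modulus at most $4$. Remove it by adding $\epsilon_kr^2t^2$ to the entry in column $Y_k$, for $k=0,1$.

Finally, round one quarter of the nonconstant parts of these two entries at $\{z,\bar z\}$. These parts stay divisible by $t^2$, and from index $2$ on their coefficients are multiples of $4$ within $36r^2$ of $K$. We declare these entries flexible. Their nonconstant parts have value $O(1)$ at $\lambda$.

The matrix $A[\lambda]$ is irreducible, since the rows $Y_k$ and $G_j$ are positive and each row $I_j$ has a positive entry in some column $G_l$. So we have a block which resonates at $\{z,\bar z\}$. Each row costs $O(r)$, because the entries of height $O(r^2)$ lie in columns with $D\ge r/100$. The total cost is $O(qr)$.

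\emph{Subcriticality.} Put $\kappa=1/(100q^2)$, and let $u(Y_k)=2$, $u(I_j)=1$, $u(G_j)=(1+\kappa)|\beta|$. It suffices to show that $A[\lambda]u<\lambda u$ in every row. If $C_0$ is large, then $m/r\le301/(C_0q^2)$ gives
\begin{align*}
(A[\lambda]u)(Y_k)&\le1.1\,r+O(m)<2\lambda,\\
(A[\lambda]u)(G_j)&\le r|\beta|\big(1+10/m^2+O(m/r)\big)<\lambda(1+\kappa)|\beta|.
\end{align*}
For the remaining rows, \eqref{e:omega} and $\xi\le20q^2\Gamma$ give
\[(A[\lambda]u)(I_j)\le a[r]+(1+\kappa)|\omega|\le r+\Gamma/5+2\kappa\xi\le r+3\Gamma/5<\lambda.\qedhere\]
\end{proof}

\section{The upper bound}\label{s:upper}

We now join the blocks into a single diagram.

\begin{proposition}\label{p:upper}
There is an absolute constant $C_1$ such that $\ell(\lambda)\le C\,Q(\lambda)E(\lambda)$ for every Perron number $\lambda\ge C_1Q(\lambda)^3$.
\end{proposition}

\begin{proof}
\emph{The blocks.} We partition $\Sigma$ into symmetric sets $S_0,\dots,S_k$ and choose a resonant block for each. Let $S_0=\{\lambda\}$, with the block of Lemma \ref{l:principal}.

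Each conjugate $z\ne\lambda$ with $|z|\ge27C_0$ gives a set $\{z,\bar z\}$. Lemma \ref{l:large} applies to it with $q=3$ and $\zeta_0=1$ if $|z|\le\lambda/2$, and with $q=Q$ otherwise.

Group the remaining points of $\Sigma$ greedily into symmetric sets $S$ with $M_S\le2(27C_0)^2$, so that all but at most one have $M_S\ge2$. There are at most $1+\log_2M$ such sets, and Lemma \ref{l:small} applies to them when $C_1$ is large. Since $\log M\le E$, the blocks have total cost $O(QE)$.

For a large integer $N$, let $B_0,\dots,B_k$ be blocks obtained from these by Lemma \ref{l:tune}, with gains $F_{0,N},\dots,F_{k,N}$. The targets will be specified below.

\emph{The diagram.} Let $h$ be the least integer with $2^h>16M+1$. Place single edges $V_j,X,Z$ and the blocks side by side, in the order
\[V_h,\ \dots,\ V_1,\ B_k,\ \dots,\ B_0,\ X,\ Z.\]
The permutation fixes the first edge of each piece, so the walks fit together. We complete the diagram and solve $A[\lambda]u=\lambda u$ at the same time, starting from $u_X=1$.
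\begin{itemize}
\item The walk of $X$ crosses $X$ five times, and row $X$ has the entry $4t^N$ in column $Z$. Its equation gives $u_Z=(\lambda-5)\lambda^N/4$.
\item In each $B_g$, extend the walk $W_1$ by one round trip from the last vertex of $B_g$ to the right end of $X$. If the stretch it crosses has length $T'$, the equations of $B_g$ have the positive solution $2T'(\lambda-A_{B_g}[\lambda])^{-1}e_1$. So adding $B_g$ multiplies the length by $F_{g,N}(\lambda)$. The blocks and $X$ together have length $T_N=\prod_gF_{g,N}(\lambda)$.
\item The walk of $V_j$ crosses $V_j$ five times. It then makes six round trips, to the right end of $X$ if $j=1$, and across $V_{j-1}$ if $j>1$. Thus $u_{V_j}=\rho^jT_N$, where $\rho=12/(\lambda-5)$.
\item The walk of $Z$ makes its opening, goes to the first vertex, and then goes to the last. It crosses $Z$ five times and every other edge twice. The entry in column $V_j$ is $2+44t/(1-t)+4p_j$. Here $p_j$ is an eventually periodic integer series, still to be chosen, with $p_j(0)=0$ and $\|p_j\|\le11$.
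\end{itemize}
This diagram has cost $O(QE)+O(k+1)+O(h)=O(QE)$. Only the equation of row $Z$ remains. Put
\[\Phi:=2+\Big(2+\frac{44}{\lambda-1}\Big)\sum_{j=1}^h\rho^j,\]
a nonzero element of $\QQ(\lambda)$ that does not depend on $N$. The remaining equation reads
\begin{equation}\label{e:last}
\sum_{j=1}^hp_j[\lambda]\,\rho^{j-1}=y_N,\qquad\text{where}\quad y_N:=\frac1{4\rho}\left(\frac{(\lambda-5)^2\lambda^N}{4T_N}-\Phi\right).
\end{equation}

\emph{An approximate solution.} Let $\gamma_g$ be the vector that Lemma \ref{l:tune} attaches to the $g$-th block; it does not depend on the targets. For $z\in S_g$, take the target
\[\xi^N_z:=\frac{(z-5)^2z^N}{4\,\Phi^{(z)}\prod_{g'\ne g}\gamma_{g',z}}.\]
These targets are compatible with complex conjugation, and they tend to infinity since $z\ne5$. Also $\xi^N_\lambda>0$, because a subcritical block has gain greater than $1$ at $\lambda$.

The tuned blocks have eventually periodic entries, so their gains are rational functions over $\QQ$. Hence $T_N\in\QQ(\lambda)$ and $T_N^{(z)}=\prod_gF_{g,N}(z)$. Lemma \ref{l:tune} now gives $y_N^{(z)}\to0$ for every $z\in\Sigma$.

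\emph{An exact solution.} Fix $N$ so large that some real polynomial $w$ with $\|w\|\le1$ has $w[z]=z^hy_N^{(z)}$ on $\Sigma$. Apply Proposition \ref{p:exact} to $\lambda^hy_N$ and multiply by $t^h$. This gives an eventually periodic integer series $f_1$, divisible by $t^h$, with $f_1[\lambda]=y_N$ and $\|f_1\|<2^h$.

For $j=1,\dots,h$, divide each coefficient of $f_j$ by $12$, rounding towards zero, and write
\[f_j=p_j+12\tilde f_j,\qquad f_{j+1}:=(1-5t)\tilde f_j/t.\]
All of these series are eventually periodic. Both $f_j$ and $p_j$ are divisible by $t^{h+1-j}$, and $\|p_j\|\le11$. Moreover $f_j[\lambda]=p_j[\lambda]+\rho f_{j+1}[\lambda]$ and $\|f_{j+1}\|\le\|f_j\|/2$. So $f_{h+1}=0$, and \eqref{e:last} holds. Proposition \ref{p:realize} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The lower bounds are Propositions \ref{p:excess} and \ref{p:stolz}. For the upper bound, let $Q=Q(\lambda)$, and let $L\ge1$ be least with $\lambda^L\ge C_1Q^3$. Then $\lambda^L$ is a Perron number whose conjugates are the $z^L$. If $|z-\zeta\lambda|\le Q(\lambda-|z|)$, then
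\[|z^L-\zeta^L\lambda^L|\le|z-\zeta\lambda|\sum_{j<L}|z|^j\lambda^{L-1-j}\le Q(\lambda^L-|z|^L).\]
So $Q(\lambda^L)\le Q$. Also $|z|^L-1\le2\lambda^{L-1}(|z|-1)$ for $z\in\Sigma$, so $E(\lambda^L)\le2C_1Q^3E(\lambda)$. Lemma \ref{l:power} and Proposition \ref{p:upper} give
\[\ell(\lambda)\le\ell(\lambda^L)+2\le CQ^4E(\lambda).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bounded}]
Part (1) follows from Theorem \ref{t:main} and $E\le M-1$. Part (2) is Propositions \ref{p:excess} and \ref{p:stolz}. For (3), suppose that $\ell\le d$ on $\mathcal P$. Taking $r=(1+\delta)^{-1/2}$ in \eqref{e:jensen} bounds the number of conjugates with $|z|\ge1+\delta$. So $\Sigma$ has boundedly many points, each of modulus at most $d$, and $M$ is bounded.
\end{proof}

\section{Salem numbers and sharpness}\label{s:salem}

For a Salem number we have $\Sigma=\{\lambda\}$ and $M(\lambda)=\lambda$, and a diagram with one edge is enough.

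\begin{proof}[Proof of Theorem \ref{t:salem}]
The lower bound holds for every growth rate. Powers of Salem numbers are Salem numbers, and if $\lambda<206$ then some $\lambda^{2^k}$ lies in $[206,206^2)$. By Lemma \ref{l:power} we may therefore assume $\lambda\ge206$.

Apply Proposition \ref{p:exact} with
\[y=\frac{\lambda-1}4,\qquad w=y-\frac{16\lambda}{\lambda-1}+\frac{16\lambda\,t}{1-t}.\]
We get an eventually periodic integer series $a$ with $1+4a[\lambda]=\lambda$ and $0\le a_k\le32\lambda$ for $k\ge1$. Its constant term satisfies $\lambda-100\le1+4a_0\le\lambda$. Put $D=\lfloor\lambda/4\rfloor$. Then $1+4a_0>2(D+1)$, so $1+4a$ is the entry of a diagram with one edge. Its cost is at most $\lambda+2\lceil32\lambda/D\rceil=\lambda+O(1)$, and Proposition \ref{p:realize} applies.
\end{proof}

\begin{proposition}\label{p:sharp}
There are two sequences of Perron numbers in $[2,7]$, with bounded Stolz index and with algebraic degree $n\to\infty$, such that $\ell\ge cE\ge c^2n$ along the first, while $\ell\le7$ and $E\ge c\log n$ along the second.
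\end{proposition}

\begin{proof}
The polynomial $x^k(x-3)-3\cdot2^k$ is Eisenstein at $3$. For large $k$, Rouch\'e's theorem shows that it has $k$ roots in $3/2<|x|<5/2$, and the remaining root lies in $(3,4)$. That root is a Perron number with bounded $Q$ and with $E$ comparable to $k$. Taking $r=5/6$ in \eqref{e:jensen} gives $\ell\ge ck$.

For the second sequence, we use the polynomial
\[p_0=1+t+t^2+t^3+t^4+t^7+t^8+t^{10}+t^{12},\]
whose minimum modulus $\mu$ on the unit circle is greater than $1$ \cite{CFF}. The polynomial $p=t\prod_{j<k}p_0(t^{13^j})$ has coefficients in $\{0,1\}$ and odd degree $m=13^k$. Let $\lambda$ be the positive root of
\[P(x)=x^{m+1}-5x^m-4x^mp(1/x).\]
It is a Perron number by the triangle inequality. The diagram with one edge and entry $5+4p$ gives $\ell(\lambda)\le7$, so $Q$ is bounded by Proposition \ref{p:stolz}.

The $2$-adic Newton polygon of $P$ has a side of length $m$ and slope $-2/m$, and a horizontal side of length $1$. So $P$ is either irreducible or has an odd integer root, which must be $\pm1$ since $P(0)=-4$. But $|P|\ge4\mu^k-6$ on the unit circle. For large $k$, then, $P$ is irreducible and
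\[E(\lambda)\ge\log M(\lambda)\ge\log(4\mu^k-6)\ge c\log(m+1).\qedhere\]
\end{proof}

\begin{thebibliography}{BDLW21}

\bibitem[AS26]{AS} E. Akbas and S. Sra, \emph{Tighter bounds on Koml\'os discrepancy: existence and algorithmic results}, arXiv:2609.27172.

\bibitem[ALM00]{ALM} Ll. Alsed\`a, J. Llibre and M. Misiurewicz, \emph{Combinatorial dynamics and entropy in dimension one}, 2nd ed., World Scientific, 2000.

\bibitem[BL02]{BoyleLind} M. Boyle and D. Lind, \emph{Small polynomial matrix presentations of nonnegative matrices}, Linear Algebra Appl. 355 (2002), 49--70.

\bibitem[BL76]{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem[BDLW19]{BDLW} H. Bray, D. Davis, K. Lindsey and C. Wu, \emph{The shape of Thurston's Master Teapot}, arXiv:1902.10805.

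\bibitem[CFF83]{CFF} D. M. Campbell, H. R. P. Ferguson and R. W. Forcade, \emph{Newman polynomials on $|z|=1$}, Indiana Univ. Math. J. 32 (1983), 517--525.

\bibitem[DD46]{DD} N. Dmitriev and E. Dynkin, \emph{On characteristic roots of stochastic matrices}, Izv. Akad. Nauk SSSR Ser. Mat. 10 (1946), 167--184.

\bibitem[GFL26]{GFL} S. Guo, E. X. Fang and J. Lu, \emph{Vector balancing via directional total variation}, arXiv:2609.11189.

\bibitem[Hen06]{Henrot} A. Henrot, \emph{Extremum problems for eigenvalues of elliptic operators}, Birkh\"auser, 2006.

\bibitem[Hof79]{Hofbauer} F. Hofbauer, \emph{On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. 34 (1979), 213--237.

\bibitem[Lin84]{Lind} D. Lind, \emph{The entropies of topological Markov shifts and a related class of algebraic integers}, Ergodic Theory Dynam. Systems 4 (1984), 283--300.

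\bibitem[LW19]{LW} K. Lindsey and C. Wu, \emph{A characterization of Thurston's Master Teapot}, arXiv:1909.10675.

\bibitem[MT88]{MT} J. Milnor and W. Thurston, \emph{On iterated maps of the interval}, Lecture Notes in Math. 1342, Springer, 1988, 465--563.

\bibitem[MS80]{MS} M. Misiurewicz and W. Szlenk, \emph{Entropy of piecewise monotone mappings}, Studia Math. 67 (1980), 45--63.

\bibitem[Par60]{Parry} W. Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. 11 (1960), 401--416.

\bibitem[Sch80]{Schmidt} K. Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. 12 (1980), 269--278.

\bibitem[Tho16]{Thompson} D. J. Thompson, \emph{Generalized beta-transformations and the entropy of unimodal maps}, arXiv:1602.03518.

\bibitem[Thu14]{Thurston} W. Thurston, \emph{Entropy in dimension one}, arXiv:1402.2008.

\bibitem[Tio13]{Tiozzo} G. Tiozzo, \emph{Galois conjugates of entropies of real unimodal maps}, arXiv:1310.7647.

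\bibitem[Yaz17]{Y1} M. Yazdi, \emph{Lower bound for the Perron--Frobenius degrees of Perron numbers}, arXiv:1711.06885.

\bibitem[Yaz21]{Y2} M. Yazdi, \emph{Non-negative integral matrices with given spectral radius and controlled dimension}, arXiv:2101.09268.

\end{thebibliography}

\end{document}
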